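# Edge Universality for Complex Symmetric and Self-Dual Random Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider non-Hermitian random matrices that are complex symmetric or self-dual and otherwise have independent entries. We prove that their local eigenvalue statistics at the edge of the circular law depend only on the symmetry class. The entries may be discrete and need not be identically distributed. We obtain the universal edge density in both classes. The two densities differ from each other and from that of the Ginibre ensemble. We also show that the spectral radius is at most $1+N^{-1/2+\epsilon}$ with very high probability. The main technical ingredient is a local law down to the optimal scale at the cusp of the Hermitization, proved by a cusp fluctuation averaging adapted to the transposition symmetry.

## 1. Introduction

Hermitian random matrices fall into Dyson's three symmetry classes. On numerical evidence, Hamazaki, Kawabata, Kura and Ueda [12] conjectured a threefold way for non-Hermitian matrices as well: away from special points and lines of the spectrum, the local statistics should depend only on the behaviour of the matrix under transposition. The three classes are represented by unconstrained matrices (class A), *complex symmetric* matrices (class AI$^\dagger$) and *complex self-dual* matrices (class AII$^\dagger$).

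Class A is well understood. Tao and Vu [22] proved universality under a four moment condition. This condition was removed at the edge by Cipolloni, Erdős and Schröder [6], and in the bulk in [8, 18, 20]. Deformed matrices and extremal eigenvalues were treated in [5] and [7].

The results known to us for the other two classes concern Gaussian entries. Averages of characteristic polynomials were computed in [1, 11] and point to three different behaviours at the edge. Akemann, Fyodorov and Savin [2] found the eigenvalue density of the Gaussian complex symmetric ensemble and observed that its edge profile is not the Ginibre one. They predicted that this profile is universal and tested the prediction on Bernoulli matrices.

Our main result is edge universality in the classes AI$^\dagger$ and AII$^\dagger$. It covers all correlation functions and, in particular, confirms the prediction of [2] for the density. We are not aware of an earlier universality theorem in either class. Bulk universality is not addressed here.

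By Girko's formula, the eigenvalues of $X$ are encoded in the singular values of $X-z$. For $|z|=1$ their symmetrized density has a cubic root cusp at the origin, where the spacing is $N^{-3/4}$. Let $u$ be the imaginary part of their Stieltjes transform at $\mathrm i\eta$. It satisfies a cubic equation up to an error whose natural size is $u/N\eta$, and this controls $u$ only for $\eta\gg N^{-3/5}$. Erdős, Krüger and Schröder [10] discovered, for Wigner-type matrices, that the component of the error in the unstable direction is smaller by another factor of the density. This *cusp fluctuation averaging* is what reaches the scale $N^{-3/4}$. Alt, Erdős and Krüger [3] extended it to the Hermitization of matrices with independent entries.

These local laws do not apply to our matrices. The transposition symmetry violates the independence assumed in [3], and the zero blocks of the Hermitization violate the fullness assumed in [9, 10]. The symmetry also adds to the self-energy a term of exactly the dangerous size $u/N\eta$, analogous to the off-diagonal term in [10, Theorem 3.7].

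We recover the cancellation of [10] without a diagrammatic expansion. For Gaussian entries, both the new term and the fluctuation in the unstable direction are *derivatives of one analytic function* $h$ of the spectral parameter, see (4.3). A second equation shows that $h$ is constant up to $O(u^2)$. Cauchy's formula then yields the missing factor $u$. The use of high moments of the defining polynomial goes back to [17], and in the non-Hermitian setting to [13].

We pass to general entries by a self-consistent comparison in the manner of Knowles and Yin [16]. As in [6], two matching moments suffice because the density is small at the cusp. Finally, Girko's formula requires control of very small singular values. For Gaussian entries we obtain it from a monotonicity property of their joint density. For general entries, subharmonicity replaces the usual anticoncentration estimates, so no regularity of the entries is needed.

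**Notations.** For $N\times N$ matrices we set $\langle A\rangle:=N^{-1}\operatorname{Tr}A$. We write $\|A\|_{\rm hs}^2:=\operatorname{Tr}AA^*$ and $A_{\mathbf{xy}}:=\langle\mathbf x,A\mathbf y\rangle$. The relation $f\lesssim g$ means $f\le Cg$ with $C$ independent of $N$. An event holds *with very high probability* if its probability is at least $1-N^{-D}$ for every $D$ and all large $N$. We write $f\prec g$ if, for every $\xi>0$, the bound $|f|\le N^\xi g$ holds with very high probability, uniformly in the parameters. All our variables have polynomially bounded moments. Hence such a bound with deterministic $g\ge N^{-C}$ is equivalent to $\|f\|_p\lesssim N^\xi g$ for all $p$ and $\xi$, and it may be integrated over parameters. The exponent $\xi>0$ is always arbitrarily small.

## 2. Main results

### 2.1. The model

Fix a sign $s\in\{1,-1\}$. If $s=1$, let $K:=I$ and $m:=1$. If $s=-1$, let $N$ be even, let $K$ be block diagonal with blocks $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and let $m:=2$. We consider
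$$X:=K^TW,\qquad W=sW^T\in\mathbb C^{N\times N}.$$
Thus $K^{-1}X^TK=X$, so $X$ is complex symmetric for $s=1$ and self-dual for $s=-1$.

**Assumption (A)** (Bounded moments). The entries $(w_{ab})_{a\le b}$ are independent and centred, and $\mathbb E|\sqrt Nw_{ab}|^p\le C_p$ for all $p\in\mathbb N$.

**Assumption (B)** (Variance). For $a<b$ we have $\mathbb E|w_{ab}|^2=1/N$ and $\mathbb Ew_{ab}^2=0$.

The *Gaussian ensemble* has density proportional to $\exp(-\frac N2\|W\|_{\rm hs}^2)$ on $\{W=sW^T\}$. Its expectation is denoted by $\mathbb E^{\rm G}$. For $s=-1$ the characteristic polynomial of $X$ is the square of a Pfaffian, so the eigenvalues come in equal pairs. We list each pair once and denote the eigenvalues by $\lambda_1,\dots,\lambda_{N/m}$.

### 2.2. Edge universality

For $|z_0|=1$ and $F:\mathbb C\to\mathbb R$ define
$$\zeta_i:=\sqrt N(\lambda_i/z_0-1),\qquad \mathcal N(F):=\sum_iF(\zeta_i).$$
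The $k$-point correlation measure $p_k^{(N)}$ is given by $\int F\,dp_k^{(N)}=\mathbb E\sum F(\zeta_{i_1},\dots,\zeta_{i_k})$, where the sum runs over distinct indices. We call a smooth function $\Phi$ *tempered* if, for some $q$, all its derivatives satisfy $|\partial^\gamma\Phi(x)|\le C_\gamma(1+|x|)^q$.

**Theorem 2.1** (Edge universality). *There is an absolute constant $c>0$ such that the following holds under (A) and (B), uniformly in $|z_0|=1$. For $F_1,\dots,F_k\in C_c^2(\mathbb C)$ and tempered $\Phi:\mathbb R^k\to\mathbb R$,*
$$(\mathbb E-\mathbb E^{\rm G})\,\Phi\big(\mathcal N(F_1),\dots,\mathcal N(F_k)\big)=O(N^{-c}).$$
*Moreover, $\int F\,d(p_k^{(N)}-p_k^{(N),\rm G})=O(N^{-c})$ for every $F\in C_c^\infty(\mathbb C^k)$.*

**Theorem 2.2** (Edge density). *Under (A) and (B), for every $F\in C_c^2(\mathbb C)$,*
$$\lim_{N\to\infty}\mathbb E\,\mathcal N(F)=\int F(\zeta)\,\varrho_s(2\operatorname{Re}\zeta)\,d^2\zeta,$$
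*where*
$$\varrho_{1}(x):=\frac{e^{-x^2/2}}{4\pi\sqrt{2\pi}}\int_0^\infty\!\!\int_0^\infty ab(a+b)\,e^{\frac{xa}2-\frac{a^2}4-xb-\frac{b^2}2}\,da\,db,$$
$$\varrho_{-1}(x):=\frac{e^{-x^2}}{2\pi^2(2\pi)^8}\int_0^\infty\!\!\int_{\mathbb R^{4\times4}}a\det(a+AA^T)\,e^{xa-\frac{a^2}2-\frac x2\operatorname{Tr}AA^T-\frac14\operatorname{Tr}(AA^T)^2}\,dA\,da.$$

For Gaussian entries and $s=1$ this limit was first computed in [2].

**Remark 2.3.** The Ginibre edge density is $\frac1{2\pi}\operatorname{erfc}(x/\sqrt2)$. By Laplace's method, as $x\to\infty$ the densities of the classes AI$^\dagger$, A and AII$^\dagger$ are asymptotic to positive multiples of
$$e^{-x^2/4},\qquad x^{-1}e^{-x^2/2},\qquad x^{-3}e^{-x^2/2},$$
respectively. No change of scale identifies any two of them. For $k\ge2$, Theorem 2.1 compares $X$ with the Gaussian ensemble of the same size. We do not prove that the Gaussian $k$-point functions themselves converge.

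### 2.3. Local law

Set $Y:=W-zK$. Its singular values $\sigma_i(z)$ are those of $X-z$, and $\sigma(z)$ denotes the smallest one. For $\operatorname{Im}\omega>0$ define
$$H:=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad G(\omega):=(H-\omega)^{-1},\qquad M(z):=-\begin{pmatrix}0&K/\bar z\\K^T/z&0\end{pmatrix},$$
and let
$$\mathcal D_\epsilon:=\big\{(z,\eta):\ N^{-3/4+\epsilon}\le\eta\le1,\quad \tfrac12\le|z|\le10,\quad 1-|z|\le\eta^{2/3}\big\}.$$

**Theorem 2.4** (Cusp local law). *Assume (A) and (B) and fix $\epsilon>0$. Uniformly in $(z,\eta)\in\mathcal D_\epsilon$ and deterministic unit vectors $\mathbf x,\mathbf y\in\mathbb C^{2N}$,*
$$\big(G(\mathrm i\eta)-M(z)\big)_{\mathbf{xy}}\prec\eta^{1/3}.$$

**Corollary 2.5** (No eigenvalues outside the disc). *For every $\epsilon>0$, with very high probability, $\sigma(z)\ge N^{-3/4}$ for all $|z|\ge1+N^{-1/2+\epsilon}$. In particular, the spectral radius of $X$ is at most $1+N^{-1/2+\epsilon}$.*

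## 3. Local law

We first treat Gaussian entries, using an estimate whose proof is postponed to Section 4. We then remove the Gaussian assumption. Throughout,
$$\varphi:=\eta^{1/3},\qquad \kappa:=|z|^2-1,\qquad \vartheta:=N^{-1/2}\varphi^{-2}.$$
On $\mathcal D_\epsilon$ we have $\kappa\ge-2\varphi^2$, $\vartheta\le N^{-2\epsilon/3}$ and $1/N\eta=\vartheta^2\varphi$.

### 3.1. The cubic equation

The $N\times N$ blocks of $G$ satisfy
$$G_{22}=\omega(Y^*Y-\omega^2)^{-1},\quad G_{12}=Y(Y^*Y-\omega^2)^{-1},\quad G_{11}=G_{22}^T,\quad G_{12}^T=sG_{12},\tag{3.1}$$
and $G_{21}=G_{12}^*$ when $\omega=\mathrm i\eta$. Put
$$g:=\langle G_{11}\rangle=\langle G_{22}\rangle,\qquad h:=\langle K^TG_{12}\rangle.$$
Then $g(\mathrm i\eta)=\mathrm iu$, where
$$N\eta u=\sum_i\frac{\eta^2}{\sigma_i^2+\eta^2}.\tag{3.2}$$
The Ward identity reads $\|G\mathbf x\|^2=\|G^*\mathbf x\|^2=\operatorname{Im}G_{\mathbf{xx}}/\eta$, and $\eta\operatorname{Im}G_{\mathbf{xx}}(\mathrm i\eta)$ increases with $\eta$. Integrating $\partial_\eta G=\mathrm iG^2$ therefore gives, for $\eta\le\eta'$,
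$$|G_{\mathbf{xy}}(\mathrm i\eta)-G_{\mathbf{xy}}(\mathrm i\eta')|\le\frac{\eta'}\eta\max_{\mathbf v\in\{\mathbf x,\mathbf y\}}\operatorname{Im}G_{\mathbf{vv}}(\mathrm i\eta').\tag{3.3}$$

Define the error terms
$$d_1:=\langle K^TWG_{22}\rangle+gh,\qquad d_2:=\langle W^*G_{12}\rangle+g^2.$$
The second block column of $(H-\omega)G=1$ yields
$$d_1=zg+(\omega+g)h,\qquad d_2=1+\bar zh+(\omega+g)g.\tag{3.4}$$
Eliminating $h$ at $\omega=\mathrm i\eta$, we find
$$P(u):=u(u+\eta)^2+\kappa u-\eta=-\mathrm i\bar zd_1-(\eta+u)d_2.\tag{3.5}$$
The error $d_2$ carries the small prefactor $\eta+u$, while $d_1$ does not. The next proposition shows that $d_1$ nevertheless makes the same gain.

**Proposition 3.1** (Cusp fluctuation averaging). *Let $W$ be Gaussian and $(z,\eta)\in\mathcal D_\epsilon$. Suppose that $u\prec\varphi_*$ for a deterministic $\varphi_*\in[\varphi,N]$. Then*
$$h(\mathrm i\eta)+1/\bar z\prec\varphi_*^2,\qquad P(u)\prec\frac{\varphi_*(\varphi_*+|\kappa|^{1/2})}{N\eta}.$$

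### 3.2. Bootstrapping for Gaussian entries

Let $\delta:=\epsilon/100$. We show that $u\prec\varphi$ on $\mathcal D_\epsilon$ by lowering $\eta$ in finitely many steps. The bound is trivial at $\eta=1$. Suppose that it holds at $\eta':=\min\{1,N^\delta\eta\}$. By (3.2), $u\prec N^{2\delta}\varphi$ at $\eta$. Proposition 3.1 then gives, with very high probability,
$$u^3+\kappa u\le\eta+|P(u)|\lesssim\varphi^3+\varphi^2|\kappa|^{1/2}.$$
If $|\kappa|\le2\varphi^2$, this implies $u^3\lesssim\varphi^2u+\varphi^3$. Otherwise $\kappa>2\varphi^2$, and we may drop $u^3$. In both cases $u\lesssim\varphi$, which completes the step.

We can now apply Proposition 3.1 with $\varphi_*=\varphi$. For Gaussian entries it gives, on $\mathcal D_\epsilon$,
$$h+1/\bar z\prec\varphi^2,\qquad\text{and}\qquad N\eta u\prec\frac{N\eta^2}\kappa+\frac\varphi{\kappa^{1/2}}\quad\text{if }\kappa\ge\varphi^2.\tag{3.6}$$

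The Gaussian law is invariant under $W\mapsto U^TWU$ for every unitary $U$. If $U^TKU=K$, this map conjugates both $G_{22}$ and $K^TG_{12}$ by $U$. Since $\|G\|_{\rm hs}^2=2Nu/\eta\prec N\varphi^{-2}$, Lemma A.1 shows that these two matrices equal $g$ and $h$ times the identity in the isotropic sense, up to an error $N^{-1/2}\varphi^{-1}\le\varphi$. The other two blocks follow by transposition and conjugation. This proves Theorem 2.4 for Gaussian entries.

### 3.3. General entries

Let $W^{\rm G}$ be Gaussian and independent of $W$. The matrices
$$W_\theta:=W\sin\theta+W^{\rm G}\cos\theta,\qquad\theta\in[0,\pi/2],$$
satisfy (A) and (B) with uniform constants. Let $\partial_{ab}^\alpha$ denote derivatives in $\operatorname{Re}w_{ab}$ and $\operatorname{Im}w_{ab}$. The cumulant expansion (see e.g. [14]) gives
$$\frac d{d\theta}\mathbb E\,\mathcal F(W_\theta)=\sum_{a\le b}\sum_{k=2}^{k_0}\sum_{|\alpha|=k}c_{ab}^\alpha\,\mathbb E\,\partial_{ab}^\alpha\mathcal F(W_\theta)+O(N^{-D}).\tag{3.7}$$
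The coefficients are deterministic and satisfy $|c_{ab}^\alpha|\lesssim N^{-k/2}$. By (B) they vanish when $k=2$ and $a\ne b$.

We justify the size of the remainder for the two functions $\mathcal F$ used below. It is controlled by $N^{2-(k_0+1)/2}$ times the derivatives of order $k_0+1$, evaluated after replacing $w_{ab}$ by any number of modulus at most $N^{-1/2+\xi}$. Each such derivative is a sum of products of at most $2(k_0+1)$ resolvent entries, times a factor bounded by a power of $N$ that does not depend on $k_0$. The entries will be $O_\prec(N^{2\delta})$, and the resolvent identity shows that this bound survives the replacement. On the exceptional event we use $\|G\|\le N$. Hence the remainder is $O(N^{-D})$ once $k_0$ is large.

Call the pair $(a,b)$ *special* if $a=b$ or $K_{ab}\ne0$, and *generic* otherwise. Each index belongs to at most two special pairs. Write $[a]:=\{a,a+N\}$. A derivative $\partial_{ab}$ inserts one index from $[a]$ and one from $[b]$ into a resolvent. We call an entry $G_{ij}$ with one index in each of these sets a *bridge*. For generic pairs the corresponding entry of $M$ vanishes.

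*Proof of Theorem 2.4.* We lower $\eta$ by factors $N^\delta$ as before, simultaneously for all $\theta$. The claim is trivial at $\eta=1$. Since $M$ is Hermitian, the induction hypothesis and (3.3) give the a priori bound
$$(G-M)_{\mathbf{vv}'}\prec N^{2\delta}\varphi\tag{3.8}$$
for all deterministic unit vectors $\mathbf v,\mathbf v'$. Let $Z:=(G-M)_{\mathbf{xy}}$ and apply (3.7) to $\mathcal F=|Z|^{2p}$. A term in which $n\le k$ of the $2p$ factors are differentiated is a monomial of degree $2p-n$ in $Z,\bar Z$, multiplied by
$$\Sigma:=\sum_{a\le b}c_{ab}^\alpha\prod_{j=1}^n\partial_{ab}^{\alpha_j}Z^{\#},\qquad Z^\#\in\{Z,\bar Z\}.$$
We claim that $\Sigma\prec\varphi^n$. Given this, Young's inequality yields $|\frac d{d\theta}\mathbb E|Z|^{2p}|\lesssim\mathbb E|Z|^{2p}+(N^\xi\varphi)^{2p}$. Gronwall's inequality and the Gaussian case then give $Z\prec\varphi$, which completes the induction.

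In proving the claim we suppress the factors $N^{2\delta}$ from (3.8). There is at most one for each resolvent entry, so the total loss is at most $N^{4k\delta}$. Put
$$U_a:=\sum_{i\in[a]}\big(|G_{\mathbf xi}|+|G_{i\mathbf y}|\big).$$
By (3.8), $U_a\prec e_a+\varphi$ with deterministic $e_a$ satisfying $\sum_ae_a^2\lesssim1$. Together with the Ward identity this gives
$$\sum_aU_a\prec N^{1/2}\varphi^{-1},\qquad\sum_aU_a^j\prec1+\varphi^{j-4}\quad(j\ge2).\tag{3.9}$$
Every derivative of $Z$ is $O_\prec((U_a+U_b)^2)$. Therefore:

- Special pairs contribute to $\Sigma/\varphi^n$ at most $N^{-k/2}\varphi^{-\max\{3,k\}}\le\vartheta^k$.
- Generic pairs with $k\ge4$ contribute at most $N^{1-k/2}\varphi^{-k}\le\vartheta^{k/2}$.

It remains to consider generic pairs with $k=3$. Suppose that a product contains $o_a$ entries bounded by $U_a$, $o_b$ entries bounded by $U_b$, and $f$ bridges. Its other entries have both indices in $[a]$ or both in $[b]$. Then $o_a+o_b=2n$, and $o_a+f$ and $o_b+f$ are odd. A bridge is $O_\prec(\varphi)$, and its absolute sum over one index is $O_\prec(N^{1/2}\varphi^{-1})$ by the Ward identity. Up to exchanging $a$ and $b$, (3.9) gives the following bounds.

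| $n$ | $(o_a,o_b,f)$ | contribution to $\Sigma$ | ratio to $\varphi^n$ |
|---|---|---|---|
| 3 | $(3,3,0)$ | $N^{-3/2}\varphi^{-2}$ | $\le\vartheta^3$ |
| 2 | $(3,1,0)$ | $N^{-1}\varphi^{-2}$ | $\vartheta^2$ |
| 2 | $(2,2,1)$ | $N^{-3/2}\varphi^{-3}$ | $\le\vartheta^3$ |
| 1 | $(2,0,1)$ | $N^{-1}\varphi^{-3}$ | $\vartheta^2$ |
| 1 | $(1,1,2)$ | $N^{-1/2}$ | $\le\vartheta$ |
| 1 | $(1,1,0)$ | $N^{-1/2}\varphi^{-1}$ | $\vartheta$ |

Only the last line needs more than absolute values. In that case, write the entry with both indices in $[b]$ as an entry of $M$ plus $O_\prec(\varphi)$. The error contributes $N^{-3/2}\varphi(\sum_aU_a)^2\prec N^{-1/2}\varphi^{-1}$. In the main term, the sum over $b$ produces $G_{\mathbf{xv}}$ or $G_{\mathbf{vy}}$ with a deterministic vector satisfying $\|\mathbf v\|\lesssim N^{-1}$. This term therefore contributes $N^{-1}\sum_aU_a\prec N^{-1/2}\varphi^{-1}$.

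Since $\vartheta\le N^{-2\epsilon/3}$ and $\delta=\epsilon/100$, the gain exceeds the loss $N^{4k\delta}$ in every case. ∎

We record one consequence. Theorem 2.4 at $\eta=N^{-3/4+\xi}$ and the monotonicity of (3.2) give, for $1-CN^{-1/2}\le|z|\le10$ and $\eta\le N^{-3/4}$,
$$N\eta u\prec1,\qquad\text{and hence}\qquad\mathbf 1(\sigma(z)\ge\eta)\sum_i\sigma_i^{-2}\prec\eta^{-2}.\tag{3.10}$$

### 3.4. Log-determinants and absence of eigenvalues

Let $\ell(z,\eta):=\log\det(Y^*Y+\eta^2)$ and $\epsilon_0:=1/200$. An *admissible observable* is a variable $L=L_0+\int\ell\,d\nu$ with the following properties. The constant $L_0$ is deterministic and $|L_0|\le N^2$. The signed measure $\nu$ is deterministic, has bounded total variation and has total mass zero. For some $1\le|z_*|\le9$, it is supported in
$$\{|z-z_*|\le N^{-1/2+\epsilon_0}\}\times[N^{-3/4-\epsilon_0},N^{-3/4+\epsilon_0}].$$

**Proposition 3.2.** *Let $\mathbf L$ be a finite tuple of admissible observables and let $\Phi$ be tempered. For every $D$ there is $k_0$ such that*
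$$\Big|\frac d{d\theta}\mathbb E\,\Phi(\mathbf L(W_\theta))\Big|\lesssim\sum_{1\le|\gamma|\le k_0}N^{-|\gamma|/20}\,\mathbb E\big|\partial^\gamma\Phi(\mathbf L(W_\theta))\big|+N^{-D}.$$
*In particular, $\|L(W)\|_{2p}\lesssim\|L(W^{\rm G})\|_{2p}+N^{-1/20}$ for every admissible $L$.*

*Proof.* Apply Theorem 2.4 at $\eta'=N^{-3/4+2\epsilon_0}$ and use (3.3). On the support of $\nu$ we obtain
$$(G-M(z_*))_{\mathbf{xy}}\prec\chi:=N^{-1/4+4\epsilon_0}.$$
The first derivative of $\ell$ is $\operatorname{Tr}G\,\partial H$, so a derivative of order $k$ is a sum of products of $k$ entries of $G$. Replacing all of them by entries of $M(z_*)$ gives a constant, whose $\nu$-integral vanishes. Thus $\partial_{ab}^\alpha L\prec\chi$ for all $\alpha\ne0$.

Consider the coefficient of $\partial^\gamma\Phi$ in (3.7). Special pairs, and generic pairs with $k\ge4$, contribute $O_\prec(\chi^{|\gamma|})$.

For generic pairs with $k=3$ we have $|\gamma|\le3$. We must sum products of three entries, of which either one or three are bridges. Three bridges contribute $N^{1/2}\chi^3$. If there is one bridge, one of the other entries has its indices in $[a]$ and the other in $[b]$. Write each of these two as an entry of $M(z_*)$ plus $O_\prec(\chi)$. The product of the two errors again contributes $N^{1/2}\chi^3$.

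In the remaining terms one entry, say the one indexed by $[b]$, is deterministic. Summing over $b$ first turns the bridge into $G_{i\mathbf v}$ or $G_{\mathbf vi}$ with $i\in[a]$ and $\|\mathbf v\|\lesssim N^{-1}$. The corresponding entry of $M$ vanishes because the pairs are generic. Hence this sum is $O_\prec(\chi/N)$, and the sum over $a$ is $O_\prec(\chi)$.

Since $\chi+N^{1/2}\chi^3\lesssim N^{-0.19}$, the first claim follows. The second follows by taking $\Phi(x)=x^{2p}$ and applying the inequalities of Young and Gronwall. ∎

The following observable detects small singular values:
$$L_\eta(z):=\ell(z,2\eta)-\ell(z,\eta)=\sum_i\log\Big(1+\frac{3\eta^2}{\sigma_i^2+\eta^2}\Big).\tag{3.11}$$
It satisfies $0\le L_\eta\le3N\eta u$, and $L_\eta>1/2$ whenever $\sigma(z)\le\eta$.

*Proof of Corollary 2.5.* Let $\epsilon<\epsilon_0$, $\eta=N^{-3/4+\epsilon}$ and $1+N^{-1/2+3\epsilon}\le|z|\le9$. By (3.6), $L_\eta(z)\prec N^{-\epsilon}$ for Gaussian entries. Proposition 3.2 extends this bound to $W$, so $\sigma(z)>\eta$ with very high probability. The function $\sigma$ is $1$-Lipschitz, and a union bound over a net makes the estimate $\sigma(z)\ge N^{-3/4}$ simultaneous in $z$.

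For $|z|>9$ we use that $\|W\|\le4$ with very high probability. This is the standard norm bound for Wigner matrices, applied to the entrywise real and imaginary parts of $W$. Since $\epsilon$ was arbitrary, the corollary follows. ∎

## 4. Cusp fluctuation averaging and proof of Proposition 3.1

In this section $W$ is Gaussian, so that $\mathbb Ew_{ab}\bar w_{cd}=N^{-1}(\delta_{ac}\delta_{bd}+s\delta_{ad}\delta_{bc})$. Integration by parts reads
$$\mathbb E\,w_{ab}\mathcal F=N^{-1}\mathbb E\,\bar\nabla_{ab}\mathcal F.$$
Here $\bar\nabla_{ab}$ varies $Y^*$ in the direction $\Delta^{ba}+s\Delta^{ab}$ and keeps $Y$ fixed, and the $\Delta^{ab}$ are the matrix units. For the blocks of $G$ this means
$$\bar\nabla_{ab}G_{ij}=-G_{i2}(\Delta^{ba}+s\Delta^{ab})G_{1j}.\tag{4.1}$$
The conjugate rule holds for $\bar w_{ab}$.

### 4.1. The function $h$ is almost constant

We use Meyer's inequality [19, Proposition 1.5.8]. If $\boldsymbol\gamma$ is a standard Gaussian vector and $\mathbf A$ is a smooth bounded vector field with bounded derivative, then for $p\ge2$
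$$\|\boldsymbol\gamma\cdot\mathbf A-\operatorname{div}\mathbf A\|_p\le C_p\big(\big\||\mathbf A|\big\|_p+\big\|\|\nabla\mathbf A\|_{\rm hs}\big\|_p\big),$$
where $C_p$ does not depend on the dimension.

Write $W=N^{-1/2}\sum_\alpha\gamma_\alpha\Lambda_\alpha$, where each $\Lambda_\alpha$ has at most two nonzero entries. Then $\langle W^*G_{12}\rangle=\boldsymbol\gamma\cdot\mathbf A$ with $A_\alpha=N^{-3/2}\operatorname{Tr}\Lambda_\alpha^*G_{12}$. Directly from this formula and the conjugate of (4.1),
$$|\mathbf A|\lesssim N^{-3/2}\|G\|_{\rm hs},\qquad\|\nabla\mathbf A\|_{\rm hs}\lesssim N^{-2}\|G\|_{\rm hs}^2,\qquad\operatorname{div}\mathbf A=-g^2-\frac sN\langle G_{22}^2\rangle.$$

Let $|\omega-\mathrm i\eta|\le\eta/2$. Then $|x-\omega|$ and $|x-\mathrm i\eta|$ are comparable for real $x$. Hence $|g(\omega)|\lesssim u\prec\varphi_*$ and $\|G(\omega)\|_{\rm hs}^2\prec N\varphi_*/\eta$. Meyer's inequality gives
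$$d_2(\omega)\prec\frac{\varphi_*}{N\eta}\le\varphi_*^2.$$
By the second identity in (3.4), $h(\omega)+1/\bar z\prec\varphi_*^2$ throughout this disc. This proves the first claim of the proposition. Moreover, Cauchy's formula gives
$$\eta\,|h'(\mathrm i\eta)|+\eta^2|h''(\mathrm i\eta)|\prec\varphi_*^2,\tag{4.2}$$
where primes denote derivatives in $\omega$. The Ward identity alone would give only $\varphi_*$ on the right-hand side.

### 4.2. The unstable direction

**Lemma 4.1.** *For every polynomial $f$,*
$$\mathbb E\,d_1f(g)=-\frac s{2N}\,\mathbb E\,h'f(g)-\frac1{4N^2}\,\mathbb E\Big(h''-\frac{h'}\omega\Big)f'(g).\tag{4.3}$$

*Proof.* Differentiating (3.1) in $\omega$, we obtain
$$G_{11}G_{12}=\tfrac12G_{12}',\qquad G_{12}'G_{22}=\tfrac14\big(G_{12}''-G_{12}'/\omega\big).\tag{4.4}$$
We integrate by parts in $\langle K^TWG_{22}\rangle=N^{-1}\sum_{a,b}w_{ab}(G_{22}K^T)_{ba}$.

When the derivative acts on $G_{22}$, (4.1) and $G_{22}^T=G_{11}$ give
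$$-gh-\frac sN\langle K^TG_{11}G_{12}\rangle=-gh-\frac s{2N}h'.$$
The term $-gh$ cancels against the second term of $d_1$.

When it acts on $f(g)$, we use (4.1), (4.4) and $G_{12}^T=sG_{12}$ to find $\bar\nabla_{ab}g=-N^{-1}(G_{12}')_{ab}$. This contribution is therefore $-N^{-2}\langle K^TG_{12}'G_{22}\rangle f'(g)$, and the second identity in (4.4) concludes the proof. ∎

*Proof of Proposition 3.1.* Multiply (3.5) by $P(u)^{2p-1}$, which is a polynomial in $g=\mathrm iu$, and apply Lemma 4.1. We obtain
$$\mathbb EP^{2p}\lesssim\mathbb E|P|^{2p-1}\Big(\frac{|h'|}N+(\eta+u)|d_2|\Big)+\mathbb E|P|^{2p-2}\,|P'(u)|\,\frac{|h''|+|h'|/\eta}{N^2}.$$
Let $\Psi:=\varphi_*(\varphi_*+|\kappa|^{1/2})/N\eta$. We have $P'(u)\prec\varphi_*^2+|\kappa|$. By (4.2) and the bound on $d_2$, the factor multiplying $|P|^{2p-1}$ is $O_\prec(\Psi)$, and the factor multiplying $|P|^{2p-2}$ is $O_\prec(\Psi^2)$. The inequalities of Hölder and Young give $\|P\|_{2p}\lesssim N^\xi\Psi$ for every $p$. ∎

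## 5. Edge universality

Put $z(\zeta):=z_0(1+N^{-1/2}\zeta)$. Since $\ell(z,0)=m\sum_i\log|z-\lambda_i|^2$, Girko's formula takes the form
$$\mathcal N(F)=\frac1{4\pi m}\int\Delta F(\zeta)\,\ell(z(\zeta),0)\,d^2\zeta.\tag{5.1}$$

*Proof strategy.* Let $\eta_0:=N^{-3/4-\epsilon_0}$. If we replace $\ell(z,0)$ by $\ell(z,\eta_0)$ in (5.1), we obtain an admissible observable, to which Proposition 3.2 applies. It thus suffices to control
$$R(\zeta):=\ell(z(\zeta),\eta_0)-\ell(z(\zeta),0)=\sum_i\log\big(1+\eta_0^2/\sigma_i^2\big)\ge0.$$
We show in Section 5.1 that $R$ is small at most points, and in Section 5.2 that its $L^2$ norm is essentially bounded. Throughout, $\zeta$ ranges over a fixed disc $B$.

### 5.1. The smallest singular value

**Lemma 5.1.** *For Gaussian entries, $z\in z(B)$ and $0<y\le1$, we have $\mathbb P(\sigma(z)<yN^{-3/4})\lesssim N^\xi y^2$.*

*Proof.* Write $Y=U^T\Sigma U$ with $U$ unitary. Here $\Sigma$ is diagonal with entries $\sqrt{\mu_i}$ if $s=1$, and block diagonal with blocks $\sqrt{\mu_i}J$ if $s=-1$. In these coordinates Lebesgue measure is proportional to $\prod_{i<j}|\mu_i-\mu_j|^\beta d\mu\,dU$, with $\beta=1$ and $\beta=4$ respectively [15]. Hence $0<\mu_1<\dots<\mu_{N/m}$ have the density
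$$p(\mu)\propto I(\mu)\,e^{-\frac{mN}2\sum_i\mu_i}\prod_{i<j}(\mu_j-\mu_i)^\beta,\qquad I(\mu):=\int e^{-N\operatorname{Re}(\bar z\operatorname{Tr}K^TU^T\Sigma U)}dU.\tag{5.2}$$
As a function of $\sqrt{\mu_i}\in\mathbb R$, the integral $I$ is convex. It is also even, since multiplying the corresponding rows of $U$ by $\mathrm i$ changes the sign of $\sqrt{\mu_i}$. Therefore $\partial_{\mu_i}I\ge0$.

Let $r:=N^{-3/2}$ and $f(\mu):=r/(\mu+r)$. By (3.10), $S:=\sum_if(\mu_i)\prec1$. Consider the vector field
$$v_i:=\min\{\mu_1/(y^2r),1\}\,f(\mu_i).$$
The field $pv$ vanishes on the boundary of the ordered chamber, so $\int\operatorname{div}(pv)=0$. Dropping the nonnegative term that contains $\partial_{\mu_i}I$, we get
$$\frac{\mathbb E\,f(\mu_1)\mathbf 1(\mu_1<y^2r)}{y^2r}\le\mathbb E\Big[\sum_i|f'(\mu_i)|+\beta\sum_{i<j}\Big|\frac{f(\mu_i)-f(\mu_j)}{\mu_i-\mu_j}\Big|+NS\Big].$$
Each difference quotient has modulus $f(\mu_i)f(\mu_j)/r$, so the right-hand side is $\lesssim\mathbb E(S+S^2)/r\lesssim N^\xi/r$. On the left-hand side $f(\mu_1)\ge1/2$, and the claim follows. ∎

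**Lemma 5.2.** *Assume (A) and (B), and let $\eta_1:=N^{-3/4-\epsilon_0/2}$. Uniformly in $\zeta\in B$, with $z=z(\zeta)$,*
$$\mathbb P(\sigma(z)\le\eta_1)\lesssim N^{\xi-\epsilon_0/2},\qquad R(\zeta)\,\mathbf 1(\sigma(z)>\eta_1)\prec N^{-\epsilon_0}.$$

*Proof.* The second bound follows from $R\le\eta_0^2\sum_i\sigma_i^{-2}$ and (3.10).

For the first, let $\eta_2:=N^{-3/4-\epsilon_0/4}$. On the event $\sigma(z)\ge\eta_2$, (3.10) and (3.11) give $L_{\eta_1}(z)\prec N^{-\epsilon_0/2}$. Lemma 5.1 therefore shows that $\mathbb P(L_{\eta_1}\ge1/4)\lesssim N^{\xi-\epsilon_0/2}$ for Gaussian entries. Apply Proposition 3.2 to a smooth function $0\le\Phi\le1$ that vanishes below $1/4$ and equals one above $1/2$. It gives $\mathbb P(L_{\eta_1}>1/2)\lesssim N^{\xi-\epsilon_0/2}$ for $W$, and this event contains $\{\sigma(z)\le\eta_1\}$. ∎

### 5.2. A priori bounds from subharmonicity

**Lemma 5.3.** *Under (A) and (B), we have $\#\{i:\zeta_i\in B\}\prec1$ and $\|R\|_{L^2(B)}\prec1$.*

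*Proof.* Fix a small $\xi>0$ and set
$$r:=N^{-1/2+\xi},\qquad z_1:=z_0(1+r),\qquad\eta_*:=N^{-3/4+2\xi}.$$
For $|z-z_0|<4r$ define
$$V_\eta(z):=\ell(z,\eta)-\ell(z_1,\eta_*)-N\log|z/z_1|^2.$$
The function $V_0$ is subharmonic, its Riesz measure is a constant multiple of $\sum_i\delta_{\lambda_i}$, and $V_0\le V_{\eta_*}$.

We first bound $V_{\eta_*}$. We have $\partial_z\ell=-N\,\overline{h(\mathrm i\eta)}$, and $(z,\eta_*)\in\mathcal D_{2\xi}$ on our disc. For Gaussian entries, (3.6) thus gives $\partial_zV_{\eta_*}\prec N\eta_*^{2/3}$. Integrating from $z_1$, we get $V_{\eta_*}(z)\prec N^{3\xi}$. This variable is an admissible observable, so Proposition 3.2 extends the bound to $W$. Since $|\partial_z\ell|\le N^2$, a net argument makes it simultaneous in $z$.

Next, Corollary 2.5 gives $\sigma(z_1)\ge N^{-3/4}$ with very high probability. By (3.10),
$$-V_0(z_1)\le\eta_*^2\sum_i\sigma_i(z_1)^{-2}\prec N^{4\xi}.$$

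We may therefore apply Lemma A.2 to $V_0$, rescaled by $r$, with $A=N^{5\xi}$. With very high probability, the disc $|z-z_0|\le2r$ contains $O(N^{5\xi})$ eigenvalues, and $\|V_0\circ z\|_{L^2(B)}\lesssim N^{6\xi}$. Finally, $0\le R\le(V_{\eta_*}-V_0)\circ z$. Since $\xi$ was arbitrary, both claims follow. ∎

### 5.3. Green function comparison

*Proof of Theorem 2.1.* Let the $F_j$ be supported in $B$. By (5.1), $\mathcal N(F_j)=L_j-\mathcal E_j$, where $L_j$ is admissible and $|\mathcal E_j|\lesssim\int_BR\,d^2\zeta$. Lemma 5.3 shows that $\mathcal N(F_j)$ and $\mathcal E_j$ are $O_\prec(1)$, and hence so is $L_j$. This holds for every $W_\theta$.

Split the integral of $R$ according to whether $\sigma(z(\zeta))>\eta_1$. Lemma 5.2 and the Cauchy–Schwarz inequality give
$$\mathbb E|\mathcal E_j|\lesssim N^{\xi-\epsilon_0}+\big(\mathbb E\|R\|_{L^2(B)}^2\big)^{1/2}\sup_{\zeta\in B}\mathbb P\big(\sigma(z(\zeta))\le\eta_1\big)^{1/2}\lesssim N^{\xi-\epsilon_0/4}.$$
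Since $\Phi$ is tempered, we may replace $\mathcal N(F_j)$ by $L_j$ in both ensembles at a cost $O(N^{\xi-\epsilon_0/4})$. Proposition 3.2 gives $(\mathbb E-\mathbb E^{\rm G})\Phi(\mathbf L)=O(N^{\xi-1/20})$. This proves the first claim with $c=\epsilon_0/5$, uniformly over functions $F_j$ supported in $B$ with bounded $C^2$ norm.

For $F=F_1\otimes\dots\otimes F_k$, inclusion–exclusion expresses the sum over distinct indices as a polynomial in linear statistics of products of the $F_j$. By multilinearity, the error is $O(N^{-c}\prod_j\|F_j\|_{C^2})$. A general $F\in C_c^\infty(\mathbb C^k)$ is a rapidly convergent sum of such products, obtained by multiplying its Fourier series by a product of cutoffs. ∎

### 5.4. The Gaussian edge density

*Proof of Theorem 2.2.* By Theorem 2.1 we may assume that $W$ is Gaussian. As in [2], we use the Kac–Rice formula (see [4, Chapter 6]). Let $\rho_N(z)$ be the density of the $\lambda_i$, and put $r:=|z|^2$.

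*Step 1: eigenspaces.* Almost surely the $\lambda_i$ are distinct and have $m$-dimensional eigenspaces. Different eigenspaces are orthogonal for the bilinear form $K$, so this form is nondegenerate on each of them.

Given an $m$-plane, choose a unitary $U$ whose first $m$ columns span it. Put
$$W':=U^TWU,\qquad K':=U^TKU,\qquad X':=U^*XU=K'^*W',$$
and split these matrices into blocks of sizes $m$ and $N-m$. The matrix $W'$ has the same law as $W$. With $K_1:=1$ and $K_2:=J$, we have $K'_{11}=kK_m$ and $W'_{11}=wK_m$ for scalars $k$ and $w$. Let $t:=|k|^2$. Since $K'$ is unitary, the singular values of $K'_{22}$ are $\sqrt t$ with multiplicity $m$, and otherwise $1$.

For $k\ne0$, the equation $X'_{21}=0$ holds if and only if the plane is an eigenspace. The eigenvalue is then $z=w/k$, and $W'_{21}=zK'_{21}$. We count the zeros of $X'_{21}$ on the Grassmannian of $m$-planes, whose volume is
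$$v_N=\frac{\pi^{N-1}}{(N-1)!}\quad(m=1),\qquad v_N=\frac{\pi^{2N-4}}{(N-1)!\,(N-2)!}\quad(m=2).$$

At a zero, the Jacobian is $|\det(X'_{22}-z)|^{2m}$. The first block row and column of $W'-zK'$ vanish there, so
$$X'_{22}-z=(K'_{22})^*(W'_{22}-zK'_{22}).$$
For fixed $w$, the affine map $W'_{21}\mapsto X'_{21}$ has Jacobian $|\det K'_{22}|^{2m}$. The two factors $|\det K'_{22}|^{2m}$ thus cancel. The density of $(w,W'_{21})$ at $(zk,zK'_{21})$ is
$$\frac m2\Big(\frac N\pi\Big)^{m(N-m)+1}e^{-mNr(1-t/2)},$$
and $d^2w=t\,d^2z$. We conclude that
$$\rho_N(z)=\frac{m\,v_N}2\Big(\frac N\pi\Big)^{m(N-m)+1}\mathbb E_t\Big[t\,e^{-mNr(1-t/2)}\,\mathbb E\big|\det(W'_{22}-zK'_{22})\big|^{2m}\Big],\tag{5.3}$$
where $\mathbb E_t$ averages over a uniformly distributed plane.

The variable $t$ has the law $\mathrm{Beta}(1,m(N-m)/2)$. For $m=1$, let $l_1,l_2$ be the eigenvalues of the Gram matrix of the real and imaginary parts of a complex Gaussian vector. Then $1-t=4l_1l_2/(l_1+l_2)^2$, and the claim follows from their Wishart density. For $m=2$, $t$ is the squared modulus of one coordinate of a uniform unit vector in $\mathbb C^{N-1}$.

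*Step 2: the determinant.* By a unitary congruence we may assume that $zK'_{22}=\bigoplus_jd_jK_m$, where $|d_1|^2=rt$ and $|d_j|^2=r$ for $j>1$. The following identities are variants of the dualities in [1, 11].

Let $m=1$ and expand the determinant in principal minors of $W'_{22}$. Different minors are orthogonal, by invariance under diagonal unitary congruences. By the form of (5.2) at $z=0$, the squared singular values of a principal submatrix of size $j$ are those of a real Gaussian $j\times(j+1)$ matrix with variance $1/N$. Its determinant therefore has second moment $(j+1)!\,N^{-j}$. This is the $j$-th moment of the density $N^2qe^{-Nq}$, so
$$\mathbb E|\det(W'_{22}-zK'_{22})|^2=N^2\int_0^\infty q\,e^{-Nq}(rt+q)(r+q)^{N-2}\,dq.\tag{5.4}$$

Let $m=2$. Then $|\det|^4=|\mathrm{Pf}|^8$. Represent the four Pfaffians and their four conjugates by Grassmann vectors $\psi^\alpha$ and $\chi^\gamma$, with $\alpha,\gamma\le4$. Averaging over $W'_{22}$ produces
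$$\exp\Big(\frac1{2N}\sum_{\alpha,\gamma}\Big(\sum_a\psi_a^\alpha\chi_a^\gamma\Big)^2\Big)=\mathbb E_Q\exp\Big(\sum_{\alpha,\gamma}Q_{\alpha\gamma}\sum_a\psi_a^\alpha\chi_a^\gamma\Big),$$
where $Q$ is a real $4\times4$ matrix with independent centred Gaussian entries of variance $1/N$. Diagonalize $Q$ by orthogonal transformations of the indices $\alpha$ and $\gamma$. Each block $j$ and each singular value $q$ of $Q$ then contribute a factor $|d_j|^2+q^2$. Hence
$$\mathbb E|\det(W'_{22}-zK'_{22})|^4=\mathbb E_Q\det(rt+QQ^T)\det(r+QQ^T)^{(N-4)/2}.\tag{5.5}$$

*Step 3: the limit.* Insert (5.4) or (5.5) into (5.3) and substitute
$$r=1+xN^{-1/2},\qquad t=aN^{-1/2},\qquad q=bN^{-1/2},\qquad Q=N^{-1/4}A.$$
For $z=z(\zeta)$ we have $x=2\operatorname{Re}\zeta+O(N^{-1/2})$. The exponential factors converge as follows:
$$(re^{1-r})^{mN}\to e^{-mx^2/2},\qquad\big((1-t)e^{rt}\big)^{mN/2}\to e^{m(xa/2-a^2/4)},\qquad\big((1+q/r)e^{-q}\big)^N\to e^{-xb-b^2/2}.$$
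For $m=2$, the square root of the last relation is applied to each eigenvalue of $QQ^T$. The inequalities $\log(1-t)+t\le-t^2/2$ and $\log(1+y)-y\le-c\min\{y,y^2\}$ justify dominated convergence, locally uniformly in $x$.

By Stirling's formula, the remaining constants and powers of $N$ are asymptotic to $N/(4\pi\sqrt{2\pi})$ for $m=1$ and to $N/(2\pi^2(2\pi)^8)$ for $m=2$. Thus $N^{-1}\rho_N(z(\zeta))\to\varrho_s(2\operatorname{Re}\zeta)$ locally uniformly, which proves the theorem. ∎

## Appendix A. Technical lemmata

**Lemma A.1.** *Let $U$ be Haar distributed on the group of unitary matrices satisfying $U^TKU=K$. For a deterministic matrix $A$ and unit vectors $\mathbf x,\mathbf y$,*
$$\langle U\mathbf x,AU\mathbf y\rangle-\langle A\rangle\langle\mathbf x,\mathbf y\rangle\prec N^{-1}\|A\|_{\rm hs}.$$

*Proof.* Let $\mathbf v$ be uniform on the real or complex unit sphere, written as a normalized Gaussian vector. The Hanson–Wright inequality [21] gives $\langle\mathbf v,A\mathbf v\rangle-\langle A\rangle\prec N^{-1}\|A\|_{\rm hs}$.

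For $s=-1$ the group is the compact symplectic group. It acts transitively on the complex sphere, and the claim follows by polarization.

For $s=1$ the group is $O(N)$. By linearity we may assume that $\mathbf x$ and $\mathbf y$ are real, and either equal or orthogonal. The first case was just treated. In the second, given $U\mathbf x$, the vector $U\mathbf y$ is uniform on the unit sphere of $(U\mathbf x)^\perp$. Hence
$$\langle U\mathbf x,AU\mathbf y\rangle\prec N^{-1/2}\|A^*U\mathbf x\|\prec N^{-1}\|A\|_{\rm hs},$$
where the last step applies the first case to $AA^*$. ∎

**Lemma A.2.** *Let $V$ be subharmonic on $\{|\zeta|<4\}$. Suppose that $V\le A$ and that $V(\zeta_1)\ge-A$ for some $|\zeta_1|\le1$. Then the Riesz mass of $\{|\zeta|\le2\}$ and the $L^2$ norm of $V$ on this disc are both $O(A)$.*

*Proof.* On the disc of radius $3$, with Green function $\Gamma\ge0$, the Riesz decomposition reads
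$$A-V=V_{\rm h}+\int\Gamma(\cdot,w)\,d\mu(w),$$
where $V_{\rm h}\ge0$ is harmonic and $\mu$ is the Riesz measure. Both terms are at most $2A$ at $\zeta_1$. Harnack's inequality gives $V_{\rm h}\lesssim A$ for $|\zeta|\le2$. Since $\Gamma(\zeta_1,w)\gtrsim3-|w|$, we also have $\int(3-|w|)\,d\mu\lesssim A$. The claims follow because $\|\Gamma(\cdot,w)\|_{L^2(|\zeta|\le2)}\lesssim3-|w|$. ∎

## References

[1] G. Akemann, N. Aygün, M. Kieburg, P. Päßler, *Complex symmetric, self-dual, and Ginibre random matrices: analytical results for three classes of bulk and edge statistics*, J. Phys. A 58 (2025).

[2] G. Akemann, Y. V. Fyodorov, D. V. Savin, *Spectral density and eigenvector nonorthogonality in complex symmetric random matrices*, preprint (2025).

[3] J. Alt, L. Erdős, T. Krüger, *Spectral radius of random matrices with independent entries*, Probab. Math. Phys. 2 (2021); arXiv:1907.13631.

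[4] J.-M. Azaïs, M. Wschebor, *Level Sets and Extrema of Random Processes and Fields*, Wiley, 2009.

[5] A. Campbell, G. Cipolloni, L. Erdős, H. C. Ji, *On the spectral edge of non-Hermitian random matrices*, arXiv:2404.17512.

[6] G. Cipolloni, L. Erdős, D. Schröder, *Edge universality for non-Hermitian random matrices*, Probab. Theory Related Fields 179 (2021).

[7] G. Cipolloni, L. Erdős, Y. Xu, *Universality of extremal eigenvalues of large random matrices*, arXiv:2312.08325.

[8] S. Dubova, K. Yang, *Bulk universality for complex eigenvalues of real non-symmetric random matrices with iid entries*, preprint (2024).

[9] L. Erdős, J. Henheik, V. Riabov, *Cusp universality for correlated random matrices*, arXiv:2410.06813.

[10] L. Erdős, T. Krüger, D. Schröder, *Cusp universality for random matrices I: local law and the complex Hermitian case*, Comm. Math. Phys. 378 (2020); arXiv:1809.03971.

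[11] P. J. Forrester, *Dualities for characteristic polynomial averages of complex symmetric and self dual non-Hermitian random matrices*, J. Phys. A 58 (2025).

[12] R. Hamazaki, K. Kawabata, N. Kura, M. Ueda, *Universality classes of non-Hermitian random matrices*, Phys. Rev. Research 2 (2020), 023286.

[13] Y. He, *Edge universality of sparse Erdős–Rényi digraphs*, preprint (2023).

[14] Y. He, A. Knowles, *Mesoscopic eigenvalue statistics of Wigner matrices*, Ann. Appl. Probab. 27 (2017).

[15] L. K. Hua, *Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains*, Amer. Math. Soc., 1963.

[16] A. Knowles, J. Yin, *Anisotropic local laws for random matrices*, Probab. Theory Related Fields 169 (2017).

[17] J. O. Lee, K. Schnelli, *Local law and Tracy–Widom limit for sparse random matrices*, Probab. Theory Related Fields 171 (2018).

[18] A. Maltsev, M. Osman, *Bulk universality for complex non-Hermitian matrices with independent and identically distributed entries*, Probab. Theory Related Fields (2024).

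[19] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.

[20] M. Osman, *Bulk universality for real matrices with independent and identically distributed entries*, preprint (2024).

[21] M. Rudelson, R. Vershynin, *Hanson–Wright inequality and sub-gaussian concentration*, Electron. Commun. Probab. 18 (2013).

[22] T. Tao, V. Vu, *Random matrices: universality of local spectral statistics of non-Hermitian matrices*, Ann. Probab. 43 (2015).
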